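\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\ensuremath{\varepsilon}}
\newcommand{\et}{{\ensuremath{\varepsilon\tau}}}
\newcommand{\lif}{\rightarrow}
\newcommand{\liff}{\leftrightarrow}
\newcommand{\Lo}{\mathbf{L}}
\newcommand{\IL}{\mathbf{H}}
\newcommand{\LC}{\mathbf{LC}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Lin}{\mathit{Lin}}
\newcommand{\Cmp}{\mathit{Cmp}}
\newcommand{\Max}{\mathit{Max}}
\newcommand{\Min}{\mathit{Min}}
\newcommand{\QS}{\mathit{QS}}
\newcommand{\CD}{\mathit{CD}}
\newcommand{\Ax}{\mathit{Ax}}
\newcommand{\val}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Exact Epsilon Theorems for Intermediate Logics}
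\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Adding \eps- and $\tau$-terms and their critical formulas to an
  intermediate propositional logic~$\Lo$ yields a calculus $\Lo\et$.
  Baaz and Zach showed that it has the extended first \eps-theorem
  exactly when $\Lo$ is a finite-valued G\"odel logic. This paper
  axiomatizes, for every~$\Lo$, both the quantifier-free and the
  first-order consequences of $\Lo\et$. It follows that the first
  \eps-theorem holds iff $\Lo$ contains the G\"odel-Dummett
  logic~$\LC$, and that Herbrand disjunctions exist iff $\Lo$ is not
  contained in~$\LC$. The theorem of Baaz and Zach is the intersection
  of these two cases. The second \eps-theorem holds for an
  intermediate predicate logic iff it proves two extremum schemas.
  Contrary to what has been claimed, the classical quantifier shifts
  do not suffice, unless $\Lo$ is a finite-valued G\"odel logic.
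\end{abstract}

\maketitle

\section{Introduction}

Hilbert's \eps-calculus does the work of quantifiers by means of
terms. For each formula $A(x)$ it has a term $\eps_x A(x)$, governed
by the \emph{critical formulas} $A(t) \lif A(\eps_x A(x))$, and it
renders $\exists x\,A(x)$ as $A(\eps_x A(x))$. Over classical logic
this apparatus can always be removed again \citep{HB}:
\begin{enumerate}
\item By the first \eps-theorem, a provable formula without
  quantifiers and \eps-terms is a tautology.
\item By the extended first \eps-theorem, if $E(\vec x)$ contains
  neither and $E(\vec e)$ is provable for some \eps-terms~$\vec e$,
  then a disjunction of \eps-free instances of~$E$ is a tautology.
\item By the second \eps-theorem, a first-order formula with a
  provable translation is a theorem of predicate logic.
\end{enumerate}

\citet{BZ} asked how much of this survives over an intermediate
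logic~$\Lo$. There the universal quantifier needs its own
operator~$\tau$, with critical formulas $A(\tau_x A(x)) \lif A(t)$,
and the resulting calculus is called $\Lo\et$. Their main theorem says
that the extended first theorem holds iff $\Lo$ is one of the
finite-valued G\"odel logics~$\LC_m$. They also proved the first
theorem for the infinite-valued G\"odel logic~$\LC$, its restrictions
to propositional and to negated formulas for all~$\Lo$, and the second
theorem for finite-valued first-order G\"odel logics. They posed the
problem of finding all logics with the second theorem.

We determine what the critical formulas prove over an \emph{arbitrary}
intermediate logic. Two kinds of axioms are needed. The
\emph{comparability formulas} are the cases of linearity in which both
sides are instances of the same formula:
\begin{equation*}
  (A(\vec s) \lif A(\vec t)) \lor (A(\vec t) \lif A(\vec s)).
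  \tag{$\Cmp$}
\end{equation*}
The \emph{extremum schemas} are
\begin{multline*}
  \forall\vec x\,(B(\vec x) \lor C(\vec x)) \land
  \exists\vec x\,B(\vec x) \lif {}\\
  \exists\vec x\,\bigl[B(\vec x) \land \forall\vec y\,\bigl(C(\vec y)
  \lor (A(\vec y) \lif A(\vec x))\bigr)\bigr] \tag{$\Max$}
\end{multline*}
and the schema $\Min$, which has $A(\vec x) \lif A(\vec y)$ in place
of $A(\vec y) \lif A(\vec x)$. The tuples may have any length, and
further free variables are allowed. If $C$ is the negation of~$B$,
these schemas say that the truth value of~$A$ attains a maximum and a
minimum on every inhabited decidable set. Our main results are the
following, for every intermediate logic~$\Lo$.
\begin{enumerate}
\item[(I)] A formula without quantifiers and \et-terms is provable in
  $\Lo\et$ iff it follows in~$\Lo$ from comparability formulas. Hence
  the first theorem holds iff $\LC \subseteq \Lo$
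  (Theorem~\ref{thm:first}, Corollary~\ref{cor:first}).
\item[(II)] The extended first theorem, with comparability formulas
  allowed in the proof of the disjunction, holds iff $\Lo \not\subseteq
  \LC$ (Theorem~\ref{thm:herbrand}).
\item[(III)] The translation of a first-order formula is provable in
  $\Lo\et$ iff the formula is provable in predicate logic over~$\Lo$
  from $\Max$ and $\Min$. Hence the second theorem holds for exactly
  those intermediate predicate logics which prove these schemas
  (Theorem~\ref{thm:second}, Corollary~\ref{cor:second}).
\end{enumerate}
The main theorem of Baaz and Zach follows from (I) and (II), since the
$\LC_m$ are the proper extensions of~$\LC$. Result~(II) extends its
positive half to all logics of finite depth. Result~(I) strengthens
its negative half: outside the G\"odel logics, even the plain first
theorem fails. Table~\ref{tab:results} gives an overview.

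The closest precursors of (I) are due to \citet{Bell}, \citet{DeVidi},
and \citet{Mulvihill}, who derive De Morgan's law or linearity in
intuitionistic \eps-calculi. Their derivations assume that some
formula is decidable and that two terms can be told apart; see
\citet[\S5]{BZ}. We borrow their use of an \eps-term to choose between
two given objects, which goes back to \citet{Diaconescu}. A second
\eps-term, which binds a variable inside the first, lets us derive
$\Cmp$ from no assumptions at all.

Result~(III) differs from the answer found in the literature. The
classical quantifier shifts are necessary for the second theorem, and
\citet[\S13]{BZ} infer from work of \citet{AB} that over
intuitionistic logic they are sufficient. \citet{BG} state that the
shifts characterize the intermediate logics over which the
\eps-calculus is conservative. They obtain this from the statement, in
\citet{BGIJ}, that the shifts characterize the logics which admit
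Skolemization. For the calculus $\Lo\et$ as Baaz and Zach define it,
we show that adding the shifts to~$\Lo$ suffices only when $\Lo$ is
some~$\LC_m$ (Theorem~\ref{thm:shifts}). The same is true of
Skolemization (Remark~\ref{rem:skolem}).

After the preliminaries in Section~\ref{sec:prelim}, we derive $\Cmp$,
$\Max$, and $\Min$ from critical formulas in Section~\ref{sec:derive}.
Sections~\ref{sec:first} and~\ref{sec:herbrand} contain the proofs of
(I) and (II), and Section~\ref{sec:shifts} the two countermodels
concerning quantifier shifts. The main step towards (III) is taken in
Section~\ref{sec:generic}, where we adapt the generic Skolem functions
of \citet{Winkler} to structures with values in a Heyting algebra.
Section~\ref{sec:second} completes the proof. Throughout, we deal with
logic without identity.

\begin{table}
  \begin{tabular}{l|l|l}
    \hline\hline
    Property & Holds iff & \\
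    \hline
    First \et-theorem & $\LC \subseteq \Lo$ & \ref{cor:first}\\
    Herbrand property of $\Lo\et$ & $\Lo \not\subseteq \LC$ &
    \ref{thm:herbrand}\\
    Extended first \et-theorem (Baaz and Zach) & $\Lo$ is some $\LC_m$
    & \ref{cor:BZ}\\
    Second \et-theorem for $\Q\Lo$ with shifts & $\Lo$ is some $\LC_m$
    & \ref{thm:shifts}\\
    Second \et-theorem for $\Q\Lo + \Ax$ & it proves $\Max$, $\Min$ &
    \ref{cor:second}\\
    \hline\hline
  \end{tabular}
  \medskip
  \caption{When the epsilon theorems hold}
  \label{tab:results}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Our notation is that of \citet{BZ}. The language is countable and has
predicate and function symbols of all arities, but no identity. An
\emph{intermediate logic}~$\Lo$ is a set of propositional formulas
between intuitionistic logic~$\IL$ and classical logic which is closed
under substitution and modus ponens. We write $\Gamma \vdash_\Lo A$ if
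$A$ follows by modus ponens from~$\Gamma$ and substitution instances
of members of~$\Lo$. Adding the usual quantifier axioms and rules and
a set $\Ax$ of schemas gives the predicate logic $\Q\Lo + \Ax$.

The logic $\LC$ is $\IL$ with the schema $\Lin$, $(A \lif B) \lor (B
\lif A)$. It is valid in every Heyting algebra which is a chain. For
$m \ge 2$, $\LC_m$ is the logic of the $m$-element chain. We have $\LC
= \bigcap_m \LC_m$, and the $\LC_m$ are exactly the intermediate
logics which properly contain~$\LC$ \citep{Dummett,Hosoi}. By $\QS$ we
mean the three intuitionistically invalid quantifier shifts, with $x$
not free in~$B$:
\begin{align*}
  \forall x(A(x) \lor B) & \lif (\forall x\,A(x) \lor B), \tag{$\CD$}\\
  (B \lif \exists x\,A(x)) & \lif \exists x(B \lif A(x)),
  \tag{$Q_\exists$}\\
  (\forall x\,A(x) \lif B) & \lif \exists x(A(x) \lif B).
  \tag{$Q_\forall$}
\end{align*}

An \emph{\et-formula} is a quantifier-free formula whose terms may
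include \emph{\et-terms} $\eps_x A$ and $\tau_x A$, where $A$ is again
an \et-formula. These terms bind~$x$, and we identify expressions
which differ only in their bound variables. Terms and formulas without
\eps{} and~$\tau$ are \emph{ordinary}. We write $\Lo\et \vdash A$ if
$\Gamma \vdash_\Lo A$ for a set~$\Gamma$ of critical formulas. The
translation $A^\et$ of an ordinary formula fixes atomic formulas,
commutes with the connectives, and satisfies
\[
  (\exists x\,A)^\et = A^\et[\eps_x A^\et/x], \qquad
  (\forall x\,A)^\et = A^\et[\tau_x A^\et/x].
\]

\begin{defn}
  Let $E$ range over ordinary quantifier-free formulas. A
  \emph{Herbrand disjunction} of $E(\vec x)$ is a formula $E(\vec t_1)
  \lor \dots \lor E(\vec t_k)$ with ordinary terms~$\vec t_i$.
  \begin{enumerate}
  \item $\Lo$ has the \emph{first \et-theorem} if $\Lo\et \vdash E$
    implies $\vdash_\Lo E$.
  \item $\Lo$ has the \emph{extended first \et-theorem} if, whenever
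    $\Lo\et \vdash E(\vec e)$ for some terms~$\vec e$, a Herbrand
    disjunction of $E(\vec x)$ is provable in~$\Lo$.
  \item $\Lo\et$ has the \emph{Herbrand property} if, under the same
    hypothesis, a Herbrand disjunction of $E(\vec x)$ is provable
    in~$\Lo\et$.
  \item $\Q\Lo + \Ax$ has the \emph{second \et-theorem} if it proves
    every ordinary~$A$ such that $\Lo\et \vdash A^\et$.
  \end{enumerate}
\end{defn}

Thus (2) is the conjunction of (1) and (3). There is also an
\emph{extended} calculus $(\Q\Lo + \Ax)\et$. Its language has both
quantifiers and \et-terms, and it adds the critical formulas to the
schemas and rules of $\Q\Lo + \Ax$. We use the following result
\citep[Lemma~3.5 and Proposition~3.8]{BZ}.

\begin{lem}\label{lem:embed}
  Suppose $\Lo\et$ proves the translations of all instances of~$\Ax$.
  Then for ordinary~$A$, $(\Q\Lo + \Ax)\et \vdash A$ iff $\Lo\et
  \vdash A^\et$.
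\end{lem}

An \emph{$\Lo$-algebra} is a Heyting algebra in which $\Lo$ is valid.
A \emph{structure}~$M$ over a Heyting algebra~$V$ consists of a
nonempty domain, also written~$M$, a map $M^n \to M$ for each $n$-ary
function symbol, and a map $M^n \to V$ for each $n$-ary predicate
symbol. A quantifier-free sentence~$A$ with parameters from~$M$ then
has a value $\val{A}_M \in V$. The values of $\exists x\,A(x)$ and
$\forall x\,A(x)$ are the greatest and the least of the values
$\val{A(a)}_M$, provided all of these are defined and there is a
greatest or a least one. If all values are defined, $M$ is
\emph{witnessed}, as in \citet{HC}. A formula is \emph{valid} in~$M$
if its value is~$1$ under every assignment. By inspection of the
axioms and rules, $\Q\Lo + \QS$ is sound for witnessed structures over
$\Lo$-algebras.

To interpret \et-terms we trade them for function symbols.

\begin{defn}
  The \emph{Skolem axioms} for a quantifier-free formula $A(x, \vec
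  y)$, with all variables shown, and a new function symbol~$f$ are
  \[
    A(x, \vec y) \lif A(f(\vec y), \vec y) \quad\text{and}\quad
    A(f(\vec y), \vec y) \lif A(x, \vec y).
  \]
  A \emph{Skolem sequence} is a sequence $S_1$, \dots, $S_r$ in which
  $S_i$ is a Skolem axiom for a new symbol~$f_i$ and a formula built
  from the original symbols and $f_1$, \dots,~$f_{i-1}$. A
  \emph{model} of the sequence is a structure in which all $S_i$ are
  valid.
\end{defn}

\begin{lem}\label{lem:skolem}
  Let $E(\vec x)$ and $A$ be ordinary, and $E$ quantifier-free.
  \begin{enumerate}
  \item If $\Lo\et \vdash E(\vec e)$, there are a Skolem sequence and
    terms $\vec u$ of its language such that $E(\vec u)$ is valid in
    all its models over $\Lo$-algebras.
  \item If $\Lo\et \vdash A^\et$, there is a Skolem sequence such that
    $A$ is valid in all its models over $\Lo$-algebras.
  \end{enumerate}
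\end{lem}

\begin{proof}
  We use the matrices of \et-terms \citep{HB,MZ}. In an \et-term~$e$,
  consider the proper occurrences of terms none of whose free
  variables is bound by an enclosing operator of~$e$. Let $t_1$,
  \dots, $t_n$ be the maximal ones, from left to right. Replacing them
  by fixed variables $y_1$, \dots, $y_n$ gives the \emph{matrix}
  $m(\vec y)$ of~$e$, and $e = m(\vec t)$. A substitution in~$e$
  changes only the~$t_i$. Take a new symbol~$f_m$ for each matrix, put
  $e^\circ = f_m(t_1^\circ, \dots, t_n^\circ)$, and let $^\circ$
  commute with all other symbols. Then $^\circ$ commutes with
  substitution.

  For $m = \eps_x B(x, \vec y)$ let $S_m$ be the first Skolem axiom
  for $B^\circ$ and~$f_m$, and for $m = \tau_x B(x, \vec y)$ the
  second. If $F$ is a critical formula for a term with matrix~$m$,
  then $F^\circ$ results from~$S_m$ by substituting terms for
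  variables. The new symbols in~$B^\circ$ belong to matrices with
  fewer occurrences of \eps{} and~$\tau$ than~$m$. So any finitely
  many~$S_m$ are contained in a Skolem sequence. For~(1), take one
  which covers all matrices in the given proof, apply $^\circ$ to the
  proof, and let $\vec u = \vec e^{\,\circ}$.

  For~(2), do the same after adding to the proof the critical formulas
  $B^\et \lif (\exists x\,B)^\et$ and $(\forall x\,B)^\et \lif B^\et$
  for the subformulas $\exists x\,B$ and $\forall x\,B$ of~$A$. In a
  model of the sequence, $((\exists x\,B)^\et)^\circ$ is then an
  instance of $(B^\et)^\circ$ of greatest value, and dually
  for~$\forall$. By induction, each subformula~$B$ of~$A$ has a value
  under every assignment, namely that of $(B^\et)^\circ$.
\end{proof}

\section{Critical Formulas, Comparability, and Extrema}
\label{sec:derive}

Substituting terms for variables preserves critical formulas, and so
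preserves provability in $\Lo\et$. We can also apply \eps{} to a tuple
$\vec x = x_1, \dots, x_n$: substitute $\eps_{x_n} B$ for~$x_n$
in~$B$, and proceed in the same way with $x_{n-1}$, \dots,~$x_1$. This
yields a tuple of terms $\eps_{\vec x} B$ such that, for all~$\vec t$,
\[
  \IL\et \vdash B(\vec t) \lif B(\eps_{\vec x} B).
\]
The tuple $\tau_{\vec x} B$ is obtained dually. These are the terms
used to translate blocks of quantifiers.

\begin{thm}\label{thm:cmp}
  For every \et-formula $A(\vec x)$ and all terms $\vec s$, $\vec t$,
  \[
    \IL\et \vdash (A(\vec s) \lif A(\vec t)) \lor
    (A(\vec t) \lif A(\vec s)).
  \]
\end{thm}

\begin{proof}
  We omit the arrows on tuples. Take new variables $x$, $y$ and put
  \begin{align*}
    B(x, y) & = \bigl((A(y) \liff A(s)) \lor (A(y) \liff A(t))\bigr)
    \land (A(y) \lif A(x)),\\
    r(x) & = \eps_y B(x, y),\\
    e & = \eps_x \bigl(A(x) \land A(r(x))\bigr).
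  \end{align*}
  The following are provable in $\IL\et$; for tuples of length one
  they are critical formulas.
  \begin{align}
    B(s, s) & \lif B(s, r(s)) \label{c1}\\
    B(t, t) & \lif B(t, r(t)) \label{c2}\\
    A(s) \land A(r(s)) & \lif A(e) \land A(r(e)) \label{c3}\\
    A(t) \land A(r(t)) & \lif A(e) \land A(r(e)) \label{c4}\\
    B(e, s) & \lif B(e, r(e)) \label{c5}
  \end{align}
  We argue from them in~$\IL$. Since $B(s, s)$ is provable, \eqref{c1}
  gives $A(r(s)) \liff A(s)$ or $A(t) \lif A(s)$. Likewise \eqref{c2}
  gives $A(r(t)) \liff A(t)$ or $A(s) \lif A(t)$. The only case to
  consider is that in which both equivalences hold. Then \eqref{c3}
  and~\eqref{c4} yield
  \[
    A(s) \lif A(e) \quad\text{and}\quad A(s) \lor A(t) \lif A(r(e)).
  \]
  The first of these implies $B(e, s)$. So by~\eqref{c5}, $A(r(e))$ is
  equivalent to $A(s)$ or to~$A(t)$. By the second, we obtain $A(t)
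  \lif A(s)$ or $A(s) \lif A(t)$, respectively.
\end{proof}

The idea was to map all objects into a set, here that of the objects
which behave like $s$ or~$t$, and then to maximize over the arguments
of the map. It also yields the extremum schemas.

\begin{thm}\label{thm:max}
  $\IL\et$ proves the translations of all instances of $\Max$
  and~$\Min$.
\end{thm}

\begin{proof}
  Again we omit arrows, and we write $A$, $B$, $C$ for their own
  translations. Assume the translated antecedent of $\Max$. It yields
  $B(t) \lor C(t)$ for every~$t$, and $B(s)$ for $s = \eps_x B(x)$.
  Put
  \begin{align*}
    F(y, x) & = C(y) \lor (A(y) \lif A(x)),\\
    r(y) & = \eps_x (B(x) \land F(y, x)),\\
    e & = \eps_y A(r(y)).
  \end{align*}
  From $B(t)$ we get $B(t) \land F(t, t)$, and from $C(t)$ we get
  $B(s) \land F(t, s)$. Hence we have $B(r(t)) \land F(t, r(t))$ for
  every~$t$, and in particular $B(r(e))$. Since $A(r(t)) \lif
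  A(r(e))$, we also have $F(t, r(e))$ for every~$t$, including $t =
  \tau_y F(y, r(e))$. This is the translation of the bracketed formula
  in $\Max$, with $r(e)$ for~$x$, and the translated consequent
  follows. For $\Min$, reverse the conditional in~$F$ and take $e =
  \tau_y A(r(y))$.
\end{proof}

\section{The First \et-Theorem Holds iff $\LC \subseteq \Lo$}
\label{sec:first}

From now on $\Cmp$ denotes the set of ordinary quantifier-free
comparability formulas. We show that it accounts for all ordinary
theorems of $\Lo\et$. The \emph{range} of a quantifier-free formula in
a structure is the set of its values under all assignments.

\begin{lem}\label{lem:expand}
  Suppose that in~$M$ the range of every quantifier-free formula
  without function symbols is a finite chain. Then $M$ can be expanded
  to a model of any Skolem sequence.
\end{lem}

\begin{proof}
  Every quantifier-free formula has the form $A_0(\vec t)$, where
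  $A_0$ has no function symbols. However these symbols are
  interpreted, its range is contained in that of~$A_0$. So we can
  define $f_1$, \dots, $f_r$ in turn by choosing arguments at which
  the relevant formula has its greatest or least value.
\end{proof}

\begin{lem}\label{lem:term}
  Let $\Delta$ be a nonempty set of ordinary quantifier-free formulas
  no finite disjunction of which follows in~$\Lo$ from $\Cmp$. Then
  there is a structure~$M$ over an $\Lo$-algebra~$V$ whose domain is
  the algebra of ordinary terms and which has the following
  properties. Here $[A]$ is the value of~$A$ when each variable is
  assigned to itself.
  \begin{enumerate}
  \item $[A] \neq 1$ for all $A \in \Delta$.
  \item Every element of~$V$ is $[A]$ for some quantifier-free~$A$.
  \item The range of every quantifier-free formula is a chain.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $T \supseteq \Cmp$ be a maximal set of ordinary quantifier-free
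  formulas from which no disjunction of members of~$\Delta$ follows.
  Then $T$ is closed under~$\vdash_\Lo$. It is also \emph{prime}: if
  $A, B \notin T$, each of them yields such a disjunction over~$T$,
  and so $A \lor B \notin T$. Let $V$ be the algebra of formulas
  modulo $A \liff B \in T$, and give each atomic formula its own class
  as value. Then $[A]$ is the class of~$A$, which proves (1) and~(2).
  Since $T$ is prime and contains $\Cmp$, the classes $[A(\vec s)]$
  and $[A(\vec t)]$ are always comparable.
\end{proof}

\begin{thm}\label{thm:first}
  For every intermediate logic~$\Lo$ and every ordinary
  quantifier-free formula~$E$, $\Lo\et \vdash E$ iff $\Cmp \vdash_\Lo
  E$.
\end{thm}

\begin{proof}
  One direction is Theorem~\ref{thm:cmp}. For the other, suppose $\Cmp
  \nvdash_\Lo E$ and take $M$ as in Lemma~\ref{lem:term} for $\Delta =
  \{E\}$. Let $D$ be a finite nonempty set of ordinary terms which
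  contains all subterms of~$E$. Define a structure~$M'$ on~$D$ by
  restricting the predicates of~$M$, and by letting a function
  symbol~$g$ map $\vec t$ to $g(\vec t)$ if this term is in~$D$, and
  to an arbitrary element of~$D$ otherwise. Then $E$ takes the value
  $[E] \neq 1$ in~$M'$. The range in~$M'$ of a formula without
  function symbols is finite, and it is contained in the range in~$M$,
  which is a chain. So $M'$ expands to a model of any Skolem sequence.
  By Lemma~\ref{lem:skolem}(1), $\Lo\et \nvdash E$.
\end{proof}

\begin{cor}\label{cor:first}
  $\Lo$ has the first \et-theorem iff $\LC \subseteq \Lo$.
\end{cor}

\begin{proof}
  Comparability formulas are instances of $\Lin$, so the condition is
  sufficient. If $\Lo$ has the first \et-theorem, then $\vdash_\Lo
  (P(x) \lif P(y)) \lor (P(y) \lif P(x))$ by Theorem~\ref{thm:cmp}.
  Replacing distinct atomic formulas by distinct propositional
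  variables gives $\Lin$.
\end{proof}

In particular, the first \et-theorem fails for intuitionistic logic.
This is compatible with the conservativity of $\Lo\et$ for
propositional formulas \citep[\S5]{BZ}, since distinct propositional
variables are not instances of a common formula.

\section{Herbrand Disjunctions Exist unless $\Lo \subseteq \LC$}
\label{sec:herbrand}

In the last proof we made ranges finite by cutting down the domain. To
refute all instances of a formula at once we must keep all terms, and
finiteness has to come from the logic.

\begin{lem}\label{lem:bound}
  If $\Lo \not\subseteq \LC_m$, then in the structure of
  Lemma~\ref{lem:term} every range has fewer than $2m$ elements.
\end{lem}

\begin{proof}
  Let $a = [A(\vec s)]$ and $b = [A(\vec t)]$, with $a \le b$. As the
  range of~$A$ is a chain, it suffices to show that the interval $[a,
  b]$ of~$V$ has fewer than $2m$ elements.

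  This interval is a chain. For let $[C]$ and $[C']$ belong to it, and
  consider
  \[
    (A(\vec x) \land C) \lor (A(\vec y) \land C'),
  \]
  where $\vec x$ and $\vec y$ are new variables. With $\vec t, \vec s$
  for $\vec x, \vec y$ this formula has the value $[C]$, and with
  $\vec s, \vec t$ it has the value~$[C']$. So the two are comparable.

  A chain with at least $m$ elements has the $m$-element chain as a
  subalgebra. Hence an $\Lo$-algebra which is a chain has fewer than
  $m$ elements. Now $[0, b]$ is an $\Lo$-algebra, being the
  homomorphic image of~$V$ under $v \mapsto v \land b$. Compute
  negation in this algebra and put $a' = a \lor \lnot a$. Since $\lnot
  a' = 0$, the chain $\{0\} \cup [a', b]$ is a subalgebra. The chain
  $[a, a']$ is order-isomorphic to the $\Lo$-algebra $[0, \lnot a]$,
  by the mutually inverse maps $v \mapsto v \land \lnot a$ and $v
  \mapsto v \lor a$. So $[a, a']$ and $[a', b]$ have fewer than $m$
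  elements each, and their union is $[a, b]$.
\end{proof}

\begin{thm}\label{thm:herbrand}
  For an intermediate logic~$\Lo$ the following are equivalent:
  \begin{enumerate}
  \item $\Lo \not\subseteq \LC$.
  \item If $E(\vec x)$ is ordinary and quantifier-free and $\Lo\et
    \vdash E(\vec e)$, then some Herbrand disjunction of $E(\vec x)$
    follows in~$\Lo$ from $\Cmp$.
  \item $\Lo\et$ has the Herbrand property.
  \end{enumerate}
\end{thm}

\begin{proof}
  (2) and (3) are equivalent by Theorem~\ref{thm:first}.

  (1) implies (2): By (1), $\Lo \not\subseteq \LC_m$ for some~$m$.
  Suppose $\Lo\et \vdash E(\vec e)$, but no Herbrand disjunction
  follows from $\Cmp$. Apply Lemma~\ref{lem:term} to the set of all
  ordinary instances $E(\vec t)$. By Lemmas~\ref{lem:bound}
  and~\ref{lem:expand}, the resulting structure expands to a model of
  the Skolem sequence given by Lemma~\ref{lem:skolem}(1). There some
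  $E(\vec u)$ is valid. When each variable is assigned to itself, the
  $\vec u$ denote elements of the domain, that is, ordinary
  terms~$\vec t$. So $[E(\vec t)] = 1$, a contradiction.

  (3) implies (1): We use the example of \citet[\S6]{BZ}. Let $E(x)$
  be $P(g(x)) \lif P(x)$, so that $E(\eps_x P(x))$ is a critical
  formula. If (3) holds and $\Lo \subseteq \LC$, then a Herbrand
  disjunction of~$E$ is provable in $\LC\et$, and by
  Corollary~\ref{cor:first} in~$\LC$. Give $P(t)$ the value $1 -
  2^{-n}$ in the real unit interval, where $n$ is the length of~$t$.
  Then each disjunct has a value below~$1$, a contradiction.
\end{proof}

The logics which satisfy (1) are those of finite depth, and there are
continuum many of them; see \citet{Hosoi} and \citet{CZ}. Combining
Theorem~\ref{thm:herbrand} with Corollary~\ref{cor:first}, we recover
the known characterization.

\begin{cor}[Baaz and Zach]\label{cor:BZ}
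  $\Lo$ has the extended first \et-theorem iff it properly
  contains~$\LC$, that is, iff it is one of the~$\LC_m$.
\end{cor}

\section{Quantifier Shifts Suffice only for $\LC_m$}
\label{sec:shifts}

The translations of the quantifier shifts are critical formulas
\citep[\S4]{BZ}, so every logic with the second \et-theorem proves
$\QS$. We now show that the principles of Section~\ref{sec:derive} go
beyond~$\QS$.

\begin{prop}\label{prop:fork}
  If $\LC \not\subseteq \Lo$, then
  \[
    \Q\Lo + \QS \nvdash (P(x) \lif P(y)) \lor (P(y) \lif P(x)).
  \]
\end{prop}

\begin{proof}
  The \emph{fork} is the Kripke frame with a root and two incomparable
  worlds $w_1$, $w_2$ above it. The \emph{diamond} has in addition a
  top world. We first recall why $\Lo$ is valid on one of them. As in
  Lemma~\ref{lem:term}, a formula not in~$\Lo$ fails in an
  $\Lo$-algebra in which $u \lor v = 1$ implies $u = 1$ or $v = 1$. We
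  work in such algebras.

  If $\lnot A \lor \lnot\lnot A$ is not in~$\Lo$, let it fail at~$a$,
  and put $u = \lnot a$, $v = \lnot\lnot a$. Then $\{0, u, v, u \lor
  v, 1\}$ is a subalgebra, isomorphic to the algebra of upward closed
  subsets of the fork. Otherwise, let $\Lin$ fail at $a$, $b$, and put
  $u = a \lif b$, $v = b \lif a$. Then $u \lif v = v$ and $v \lif u =
  u$, and $u$, $v$ are incomparable. Each nonzero element now has
  negation~$0$, so $u \land v \neq 0$. Hence $\{0, u \land v, u, v, u
  \lor v, 1\}$ is a subalgebra, isomorphic to that of the diamond.

  On the frame so obtained, take the constant domain $\{0, 1\}^2$. For
  $d = (d_1, d_2)$, let $P(d)$ hold at~$w_i$ iff $d_i = 1$, fail at
  the root, and hold at the top if there is one. All other predicates
  hold everywhere, and function symbols denote arbitrary constant
  functions. By induction on formulas, truth at~$w_i$ depends only on
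  the $i$-th coordinates of the parameters, and truth at the top does
  not depend on the parameters at all.

  We claim that this model, as a structure over the algebra of upward
  closed sets, is witnessed. Given $A(x)$ with parameters, we can
  choose the two coordinates of~$x$ independently. So there is a $d^+$
  such that $A(d^+)$ holds at each~$w_i$ at which some instance holds,
  and a $d^-$ such that $A(d^-)$ fails at each~$w_i$ at which some
  instance fails. If an instance holds at the root, it has the
  greatest value; if none does, $A(d^+)$ has. If $A(d^-)$ fails at the
  root, it has the least value. If it holds there, all instances hold
  at $w_1$ and~$w_2$, so they take at most two values, and these are
  comparable.

  Thus $\Q\Lo + \QS$ is valid in the model. But $P((1,0))$ and
  $P((0,1))$ have incomparable values, and the displayed formula fails
  at the root.
\end{proof}

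\begin{prop}\label{prop:chain}
  $\Q\LC + \QS$ does not prove $\Max$.
\end{prop}

\begin{proof}
  Let $I$ be a linear order of type $\omega + \omega^*$, and $I_0$ its
  initial segment of type~$\omega$. Let $V$ be the chain obtained by
  putting two elements $p < 1$ on top of~$I$. Define a structure
  over~$V$ with domain~$I$ by $\val{P(d)} = d$ and
  \[
    (\val{R(d)}, \val{S(d)}) =
    \begin{cases}
      (1, p) & \text{if } d \in I_0,\\
      (p, 1) & \text{otherwise.}
    \end{cases}
  \]
  All other predicates have value~$1$, and all functions are constant.

  Let $V' = I \cup \{1\}$, and let $h \colon V \to V'$ send $p$ to~$1$
  and fix everything else. This is a homomorphism of Heyting algebras.
  The order $V'$ has type $\omega + \omega^*$, and so it satisfies all
  first-order sentences true in all finite linear orders
  \citep[Ch.~6]{Rosenstein}. In particular, each nonempty subset
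  definable with parameters in $(V', <)$ has a greatest and a least
  element.

  We show by induction that for each formula $A(\vec x)$ the values
  $\val{A(\vec d)}$ exist, and that $\vec d \mapsto h(\val{A(\vec
  d)})$ is definable in $(V', <)$. For atomic formulas this holds
  because $h$ makes $R$ and~$S$ constant. The connectives are
  definable from the order. For the quantifiers, the image under~$h$
  of $\{\val{A(d, \vec d)} : d \in I\}$ is definable, and so has a
  greatest and a least element, which depend definably on~$\vec d$. As
  $h$ is monotone with finite fibers, the set itself has a greatest
  and a least element, and $h$ maps them to those of the image.

  So the structure is witnessed. Consider $\Max$ with $P$, $R$, $S$
  for $A$, $B$, $C$. Its antecedent has value~$1$. If its consequent
  had value~$1$, there would be a $d \in I_0$ such that $S(d') \lor
  (P(d') \lif P(d))$ has value~$1$ for all~$d'$. But for the
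  successor~$d'$ of~$d$ the value is~$p$.
\end{proof}

\begin{thm}\label{thm:shifts}
  $\Q\Lo + \QS$ has the second \et-theorem iff $\Lo$ is one of
  the~$\LC_m$.
\end{thm}

\begin{proof}
  Already $\Q\LC_m + \CD$ has the second \et-theorem
  \citep[Corollary~10.4]{BZ}. If $\LC \not\subseteq \Lo$, the theorem
  fails by Theorem~\ref{thm:cmp} and Proposition~\ref{prop:fork}. The
  remaining case is $\Lo = \LC$, where it fails by
  Theorem~\ref{thm:max} and Proposition~\ref{prop:chain}.
\end{proof}

\section{Generic Skolem Functions}\label{sec:generic}

A witnessed structure can be expanded to satisfy one Skolem axiom. But
the expansion need not be witnessed, and then the next Skolem function
may not exist. We need a stronger property which can be preserved. We
will preserve it by replacing each element by many copies, and letting
the new function make all permissible choices on different copies.

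\begin{defn}
  For a structure~$M$, let $M^c$ be the classical structure, without
  identity, which has the same domain and functions and has a relation
  $\{\vec a : \val{A(\vec a)}_M = 1\}$ for each quantifier-free~$A$. A
  subset of~$M^n$ is \emph{definable} if it is first-order definable
  with parameters in~$M^c$. We call $M$ \emph{extremal} if, for every
  nonempty definable $X \subseteq M^n$ and every quantifier-free
  $A(\vec x)$ with parameters, the set $\{\val{A(\vec a)}_M : \vec a
  \in X\}$ has a greatest and a least element.
\end{defn}

Comparisons between values of quantifier-free formulas are definable,
as $\val{A} \le \val{B}$ iff $\val{A \lif B} = 1$. Reducts of extremal
structures are extremal.

The next lemma is purely classical. It is a variant of the
construction of generic Skolem functions by \citet{Winkler}, and its
proof follows the quantifier elimination for the model completion of
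the empty theory; see also \citet{Jerabek}. We give the proof because
we must avoid identity on~$M$. Call $G \subseteq M^{n+1}$ \emph{total}
if for each $\vec b \in M^n$ there is a~$c$ with $(\vec b, c) \in G$.

\begin{lem}\label{lem:cover}
  Let $\Sigma$ be a finite set of function symbols, and for each
  $n$-ary $g \in \Sigma$ let $G_g \subseteq M^{n+1}$ be definable and
  total. Then there are a $\Sigma$-algebra~$N$ and a surjection $\pi
  \colon N \to M$ such that:
  \begin{enumerate}
  \item $(\pi\vec a, \pi g^N(\vec a)) \in G_g$ for all $g \in \Sigma$
    and all $\vec a$ in~$N$.
  \item Let $(N, M^c, \pi)$ be the two-sorted classical structure with
    identity on the sort~$N$ only. Every subset of~$M^l$ definable
    with parameters in it is definable in~$M^c$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Call a pair $(N, \pi)$ with $\pi$ surjective and satisfying~(1) a
  \emph{cover}. A \emph{task} over a cover consists of a finite
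  set~$Z$ disjoint from~$N$, an extension of~$\pi$ to~$Z$, and
  finitely many equations $g(\vec u) = u'$ with $\vec u, u'$ in $N
  \cup Z$. We require that each such~$\vec u$ contains an element
  of~$Z$, that $(\pi\vec u, \pi u') \in G_g$, and that equations with
  the same left side have the same right side. Any family of tasks
  with disjoint sets~$Z$ can be carried out in a larger cover: add all
  the sets~$Z$ to~$N$, define the functions as the equations demand,
  and choose their remaining new values subject to~(1). This is
  possible because the $G_g$ are total and $\pi$ is surjective.

  By totality there is a cover~$N_0$ with domain~$M$ and $\pi$ the
  identity. Let $N_{i+1}$ carry out one copy of each task over~$N_i$,
  and let $N$ be the union of the~$N_i$. Then every task over~$N$ is
  realized in~$N$ by distinct elements, which can be chosen outside
  any given finite set.

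  For~(2), call a two-sorted formula \emph{simple} if it is a Boolean
  combination of equations between $\Sigma$-terms and of formulas
  $\Psi(\pi\vec t, \vec w)$. Here $\Psi$ is a formula of~$M^c$,
  possibly with parameters, the $\vec t$ are $\Sigma$-terms, and the
  $\vec w$ are variables of sort~$M$. We show that every formula is
  equivalent to a simple one. This suffices: once the variables of
  sort~$N$ are replaced by parameters, each equation is true or false,
  and each $\pi t$ is an element of~$M$.

  Atomic formulas are simple. By disjunctive normal form, it remains
  to eliminate an existential quantifier in front of a conjunction of
  equations, inequations, and one formula~$\Psi$. A quantifier of
  sort~$M$ is absorbed into~$\Psi$. For sort~$N$, call a
  conjunction~$\Phi$ \emph{flat in} $\vec z$ if its conjuncts have the
  forms
  \[
    u = u', \qquad u \neq u', \qquad g(\vec u) = u', \qquad
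    \Psi(\pi\vec u, \vec w),
  \]
  with $u, u', \vec u$ from a finite set~$U$ which consists of the
  variables~$\vec z$ and of terms containing none of them. By
  introducing a variable for each subterm which contains the
  quantified variable, we reduce to formulas $\exists\vec z\,\Phi$
  with $\Phi$ flat in~$\vec z$. We use induction on the length
  of~$\vec z$; for length~$0$ there is nothing to do.

  If in a conjunct $g(\vec u) = u'$ no member of~$\vec u$ is
  among~$\vec z$, add $g(\vec u)$ to~$U$ and count the conjunct as one
  of the first form. Next, distinguish cases according to which
  members of~$U$ are equal, and discard the contradictory ones. We may
  then assume that there is an equivalence relation~$\sim$ on~$U$ such
  that the conjuncts of the first two forms are exactly $u = u'$ for
  $u \sim u'$ and $u \neq u'$ for $u \not\sim u'$. If $z_i \sim u$ for
  some $u$ other than~$z_i$, substitute $u$ for~$z_i$ and apply the
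  induction hypothesis. If there are conjuncts $g(\vec u) = u'$ and
  $g(\vec v) = v'$ with $\vec u \sim \vec v$ and $u' \not\sim v'$,
  then $\Phi$ is unsatisfiable.

  Suppose neither happens. Take new variables $w'_i$ of sort~$M$, and
  put $\hat u = w'_i$ if $u$ is~$z_i$, and $\hat u = \pi u$ for the
  other $u \in U$. Let $\Phi'$ be the conjunction of
  \begin{enumerate}
  \item[(a)] the conjuncts of the first two forms which contain
    no~$z_i$,
  \item[(b)] $G_g(\hat u_1, \dots, \hat u_n, \hat u')$ for each
    conjunct $g(u_1, \dots, u_n) = u'$, and
  \item[(c)] the conjuncts of the fourth form, with $w'_i$ for $\pi
    z_i$.
  \end{enumerate}
  Then $\exists\vec z\,\Phi$ implies $\exists\vec w'\,\Phi'$ by~(1),
  taking $w'_i = \pi z_i$. Conversely, suppose $\Phi'$ holds. Regard
  the $z_i$ as new elements with $\pi z_i = w'_i$. By (a), (b), and
  the two cases just excluded, the conjuncts of the third form
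  constitute a task. A realization of it which avoids the values of
  the other members of~$U$ satisfies~$\Phi$. So $\exists\vec z\,\Phi$
  is equivalent to $\exists\vec w'\,\Phi'$, and hence to a simple
  formula.
\end{proof}

The \emph{depth} of a formula is the greatest nesting of function
symbols in it. Let $N$ and $M$ be structures over the same algebra,
where the language of~$N$ includes that of~$M$. A surjection $\pi
\colon N \to M$ is a \emph{$k$-map} if
\begin{equation}\label{eq:kmap}
  \val{B(\vec a)}_N = \val{B(\pi\vec a)}_M
\end{equation}
for all atomic formulas~$B$ of depth at most~$k$ in the language
of~$M$. By induction and surjectivity, \eqref{eq:kmap} then holds for
all formulas of depth at most~$k$ in that language, one side being
defined iff the other is.

\begin{prop}\label{prop:step}
  Let $M$ be an extremal structure over~$V$ for a finite language. Let
  $S$ be a Skolem axiom for a formula $A(x, \vec y)$ of this language
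  and a new symbol~$f$, and let $k$ be at least the depth of~$A$. Then
  there are an extremal structure~$N$ over~$V$ in which $S$ is valid,
  and a $k$-map $\pi \colon N \to M$.
\end{prop}

\begin{proof}
  Let $S$ be $A(x, \vec y) \lif A(f(\vec y), \vec y)$; the other case
  is dual. Let $\Sigma$ consist of~$f$ and the old function symbols.
  Put
  \[
    (\vec b, c) \in G_f \quad\text{iff}\quad
    \val{A(d, \vec b)}_M \le \val{A(c, \vec b)}_M
    \text{ for all } d \in M.
  \]
  This relation is definable, and it is total since $M$ is extremal.
  For an old symbol~$g$, put $(\vec b, c) \in G_g$ iff
  \[
    \val{B(c, \vec d)}_M = \val{B(g^M(\vec b), \vec d)}_M
  \]
  for all atomic $B(z, \vec x)$ of depth at most~$k$ and all~$\vec d$
  in~$M$. This relation is total. It is definable because, up to
  renaming of variables, there are only finitely many such~$B$. Take
  $N$ and~$\pi$ from Lemma~\ref{lem:cover}, and interpret each
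  predicate symbol by $P^N(\vec a) = P^M(\pi\vec a)$.

  We prove \eqref{eq:kmap} for atomic~$B$ of depth at most~$k$ by
  induction on the number of occurrences of function symbols. If there
  are none, it holds by definition. Otherwise pick an innermost
  occurrence and write $B(\vec x)$ as $B'(g(\vec x'), \vec x)$, where
  the $\vec x'$ are among the~$\vec x$. By the induction hypothesis
  and the definition of~$G_g$,
  \[
    \val{B(\vec a)}_N = \val{B'(\pi g^N(\vec a'), \pi\vec a)}_M
    = \val{B'(g^M(\pi\vec a'), \pi\vec a)}_M = \val{B(\pi\vec a)}_M.
  \]
  So $\pi$ is a $k$-map. Consequently $S$ is valid in~$N$, for
  \[
    \val{A(a, \vec b)}_N = \val{A(\pi a, \pi\vec b)}_M \le
    \val{A(\pi f^N(\vec b), \pi\vec b)}_M
    = \val{A(f^N(\vec b), \vec b)}_N.
  \]

  It remains to show that $N$ is extremal. Any quantifier-free
  $C(\vec x)$ of the new language, with parameters from~$N$, has the
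  form $C_0(\vec t(\vec x))$, where $C_0$ has neither function symbols
  nor parameters. Thus $\val{C(\vec a)}_N = \val{C_0(\pi\vec
  t^{\,N}(\vec a))}_M$. It follows that every set definable in~$N^c$
  is definable in $(N, M^c, \pi)$. Given such a set $X \neq
  \emptyset$ and such a formula~$C$, let
  \[
    Y = \{\vec w : \val{C_0(\vec w)}_M =
    \val{C_0(\pi\vec t^{\,N}(\vec a))}_M
    \text{ for some } \vec a \in X\}.
  \]
  By Lemma~\ref{lem:cover}(2), $Y$ is definable in~$M^c$. The values
  of~$C$ on~$X$ are exactly the values of~$C_0$ on~$Y$, and among
  these there are a greatest and a least.
\end{proof}

\section{The Second \et-Theorem}\label{sec:second}

We obtain extremal structures from the extremum schemas by a Henkin
construction. If a theory is maximal among those which do not prove a
given sentence, then implying that sentence behaves like classical
negation. This makes all definable sets available in the schemas.

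\begin{lem}\label{lem:henkin}
  If $\Q\Lo + \Max + \Min \nvdash A$, there is a witnessed, extremal
  structure over an $\Lo$-algebra in which $A$ is not valid.
\end{lem}

\begin{proof}
  Add countably many new constants, and let $A_0$ result from~$A$ by
  replacing its free variables by distinct new constants. For
  sentences, write $T \vdash B$ if $\Q\Lo + \Max + \Min$ proves that a
  finite conjunction of members of~$T$ implies~$B$. Then $\emptyset
  \nvdash A_0$.

  With $\top$ for~$B$ and $\bot$ for~$C$, the two schemas yield
  $\exists x\forall y(F(y) \lif F(x))$ and $\exists x\forall y(F(x)
  \lif F(y))$. Go through all formulas $F(x)$ with at most $x$ free,
  and for each add the sentences
  \[
    \forall y(F(y) \lif F(c)) \quad\text{and}\quad
    \forall y(F(c') \lif F(y)),
  \]
  where the distinct constants $c$, $c'$ occur neither in $A_0$
  and~$F$ nor in sentences added earlier. By existential elimination,
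  no such step makes $A_0$ derivable. Extend the result to a maximal
  set~$T$ of sentences with $T \nvdash A_0$. Then $T$ is deductively
  closed, and for every sentence~$B$,
  \begin{equation}\label{eq:neg}
    B \notin T \quad\text{iff}\quad (B \lif A_0) \in T.
  \end{equation}
  In particular $T$ is prime.

  Let $V$ be the algebra of sentences modulo~$T$. Let $M$ be the
  structure on the closed terms in which each atomic sentence has its
  own class as value. The added sentences make the classes of $\exists
  x\,F(x)$ and $\forall x\,F(x)$ equal to those of $F(c)$ and~$F(c')$.
  So by induction every sentence has its own class as value. Thus $M$
  is witnessed, and $A$ is not valid in it.

  Every definable set~$X$ has the form $\{\vec t : B(\vec t) \in T\}$
  for some formula $B(\vec x)$. This is clear for atomic formulas
  of~$M^c$. It is preserved by intersections, by complements because
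  of~\eqref{eq:neg}, and by projections because $M$ is witnessed.
  Suppose $X$ is nonempty, and let $C(\vec x)$ be $B(\vec x) \lif
  A_0$. By~\eqref{eq:neg}, all instances of $B \lor C$ are in~$T$, so
  the antecedent of $\Max$ has value~$1$. Hence for any formula
  $F(\vec x)$ there is an $\vec s \in X$ such that, for all~$\vec t$,
  \[
    C(\vec t) \lor (F(\vec t) \lif F(\vec s)) \in T.
  \]
  If $\vec t \in X$, then $C(\vec t) \notin T$, and so $\val{F(\vec
  t)} \le \val{F(\vec s)}$ since $T$ is prime. Thus $F$ has a greatest
  value on~$X$. In the same way $\Min$ gives a least one.
\end{proof}

\begin{thm}\label{thm:second}
  For every intermediate logic~$\Lo$ and every ordinary formula~$A$,
  the following are equivalent:
  \begin{enumerate}
  \item $\Q\Lo + \Max + \Min \vdash A$.
  \item $\Lo\et \vdash A^\et$.
  \item $(\Q\Lo)\et \vdash A$.
  \item $(\Q\Lo + \Max + \Min)\et \vdash A$.
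  \end{enumerate}
\end{thm}

\begin{proof}
  (2), (3), and (4) are equivalent by Lemma~\ref{lem:embed} and
  Theorem~\ref{thm:max}, and (1) trivially implies~(4).

  Suppose that (2) holds and (1) fails. Take a Skolem sequence $S_1$,
  \dots, $S_r$ as in Lemma~\ref{lem:skolem}(2), and let $k$ bound the
  depths of $A$ and of all~$S_i$. Let $M_0$ be the reduct of the
  structure of Lemma~\ref{lem:henkin} to the finitely many original
  symbols in $A$ and the~$S_i$. Proposition~\ref{prop:step} yields, in
  turn, extremal structures $M_1$, \dots, $M_r$ over the same
  $\Lo$-algebra, and $k$-maps $M_i \to M_{i-1}$, such that $S_i$ is
  valid in~$M_i$. A formula of depth at most~$k$ in the language
  of~$M_{i-1}$ is valid in~$M_i$ iff it is valid in~$M_{i-1}$. So
  $M_r$, with all other symbols interpreted arbitrarily, is a model of
  the Skolem sequence in which $A$ is not valid. This contradicts the
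  choice of the sequence.
\end{proof}

\begin{cor}\label{cor:second}
  An intermediate predicate logic $\Q\Lo + \Ax$ has the second
  \et-theorem iff it proves $\Max$ and $\Min$. Moreover, $\Q\Lo + \Max
  + \Min$ is the least extension of $\Q\Lo$ whose extended
  \et-calculus is conservative over it.
\end{cor}

\begin{proof}
  The first claim is the equivalence of (1) and~(2) in
  Theorem~\ref{thm:second}. The second follows from the equivalence of
  (1), (3), and~(4).
\end{proof}

The theorem has a consequence for Skolemization. A quantifier
occurrence is \emph{strong} if it is universal and positive, or
existential and negative. A \emph{Skolemization step} takes the
leftmost strong quantifier of a sentence, say $Qy\,F(y, \vec x)$ in
the scope of quantifiers binding~$\vec x$, and replaces this
subformula by $F(f(\vec x), \vec x)$ with a new symbol~$f$. Repeating
this as long as possible turns a sentence~$A$ into its Skolem
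form~$A^S$. Following \citet{BGIJ}, a logic \emph{admits
Skolemization} if it proves a sentence~$A$ exactly when it
proves~$A^S$.

\begin{cor}\label{cor:skolem}
  $\Q\Lo + \Max + \Min$ is the least predicate logic containing
  $\Q\Lo$ which admits Skolemization.
\end{cor}

\begin{proof}
  If $A'$ results from~$A$ by one step, then $A \lif A'$ is
  intuitionistically provable. Conversely, take a proof of~$A'$ in
  $\Q\Lo + \Max + \Min$. Replace each term $f(\vec t)$ in it by
  $\eps_y F(y, \vec t)$ if $Q$ is~$\exists$, and by $\tau_y F(y, \vec
  t)$ if $Q$ is~$\forall$. This gives a proof in the extended
  calculus of a formula which is equivalent there to~$A$. By
  Theorem~\ref{thm:second}, $\Q\Lo + \Max + \Min \vdash A$.

  Now take any logic containing $\Q\Lo$ which admits Skolemization. As
  \citet{BGIJ} observe, it proves $Q_\exists$ and~$Q_\forall$, whose
  Skolem forms are intuitionistically provable. It suffices to derive
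  $\Max$ for predicate symbols $A$, $B$,~$C$. With $F$ as in the proof
  of Theorem~\ref{thm:max}, and arrows omitted, $\Max$ follows
  intuitionistically from
  \[
    \forall y\exists x(B(x) \land F(y, x)) \lif
    \exists x(B(x) \land \forall y\,F(y, x)).
  \]
  This sentence has the same Skolem form as
  \[
    \forall y(B(f(y)) \land F(y, f(y))) \lif
    \exists x(B(x) \land \forall y\,F(y, x)).
  \]
  The latter is provable: $Q_\exists$ yields $\exists z\forall
  y(A(f(y)) \lif A(f(z)))$, and for such a~$z$ we can take $f(z)$
  for~$x$. For $\Min$, use $Q_\forall$ instead.
\end{proof}

\begin{rem}\label{rem:skolem}
  By Theorem~\ref{thm:shifts} and Corollaries~\ref{cor:second}
  and~\ref{cor:skolem}, $\Q\Lo + \QS$ admits Skolemization only if
  $\Lo$ is some~$\LC_m$. So the shifts are not sufficient, contrary to
  the characterization stated in \citet{BGIJ}. Here is a
  counterexample which can be checked directly. Let $s$, $t$ be
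  constants, and let $B(x, y)$ be as in the proof of
  Theorem~\ref{thm:cmp}, with $P(x)$ for $A(x)$. Consider
  \[
    \forall x\exists y\forall z(B(x, z) \lif B(x, y)) \lif
    (P(s) \lif P(t)) \lor (P(t) \lif P(s)).
  \]
  This fails in the witnessed model of Proposition~\ref{prop:fork},
  with $s = (1,0)$ and $t = (0,1)$. Its Skolem form, with $r(x)$
  for~$y$, is provable in $\Q\IL + \QS$: the antecedent gives
  \eqref{c1}, \eqref{c2}, and~\eqref{c5}, and $Q_\exists$ gives an $e$
  which satisfies \eqref{c3} and~\eqref{c4}. The proof applies a shift
  to a formula which contains the Skolem function. For a similar
  effect in classical theories with axiom schemas, see
  \citet{Kohlenbach}.
\end{rem}

\section{Open Problems}

We have axiomatized the ordinary consequences of critical formulas
over every intermediate logic, and thereby determined when the first
and the second \et-theorem hold. For extended calculi one question
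remains. If $\Ax$ contains quantifier schemas which do not follow from
$\Max$ and $\Min$, then $(\Q\Lo + \Ax)\et$ may apply them to formulas
with \et-terms, and the construction of Section~\ref{sec:generic} need
not preserve them. Provability of $\Max$ and $\Min$ is still necessary
for conservativity, but we do not know for which such~$\Ax$ it is
sufficient.

The extremum schemas have been stated for tuples of every length. Does
some fixed length suffice? One may also ask for the corresponding
axioms in the presence of identity. Our construction makes different
choices on copies of one element, so it does not respect identity
axioms for \et-terms.

Finally, the proofs of Theorems~\ref{thm:first} and~\ref{thm:herbrand}
are semantic and give no explicit bounds. It would be useful to have a
procedure, like the one Baaz and Zach give for~$\LC_m$, which trades
critical formulas for comparability formulas step by step.

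\end{document}
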